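# Elliptic Relativistic Toda Chain: Matrix Model and Solution on the Half-Line

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The forced relativistic Toda chain is known to be the reduction of the two-dimensional Toda lattice hierarchy (2DTL) described by the unitary matrix model. We extend this equivalence to the elliptic Ruijsenaars–Toda chain and to its $GL_N$ version for every $N$. We construct a matrix model on the torus which solves the 2DTL, and show that the zeros of its partition functions solve the forced chain. Conversely, a solution of the chain comes from this model, with formal measures, if and only if its initial data satisfy one explicit inequality at each site. The measures are then unique up to rescaling. The finite chain (molecule) is solved for all regular initial data in sigma functions and exponentials. The unitary matrix model is recovered when the torus degenerates.

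## 1 Introduction

The relativistic Toda chain (RTC) of Ruijsenaars [1] has an elliptic generalization, found by Adler and Shabat [2]. In the form given by Adler and Suris [3], it reads

$$
\frac{2x_n''}{x_n'^2-1}=x'_{n+1}U_-(x_n,x_{n+1})-x'_{n-1}U_-(x_n,x_{n-1})+U_+(x_n,x_{n+1})+U_+(x_n,x_{n-1})-4\zeta(2x_n),\tag{1}
$$

$$
U_\pm(x,w)=\zeta(x-w+\tfrac\eta2)+\zeta(x+w-\tfrac\eta2)\pm\zeta(x-w-\tfrac\eta2)\pm\zeta(x+w+\tfrac\eta2).
$$

Here $\sigma,\zeta,\wp$ denote the Weierstrass functions of a lattice $\Gamma$. At $\eta=0$ this is Krichever's elliptic Toda chain [4]. Equation (1) is in turn a particular case [6] of the $GL_N$ Ruijsenaars chain of Zabrodin and Zotov [5], which has $N$ particles at each site:

$$
\frac{\ddot\lambda_n^i}{\dot\lambda_n^i}+\sum_{j=1}^N\Big[\dot\lambda_{n+1}^j\zeta(\lambda_n^i-\lambda_{n+1}^j)+\dot\lambda_{n-1}^j\zeta(\lambda_n^i-\lambda_{n-1}^j)\Big]-2\sum_{j\ne i}\dot\lambda_n^j\zeta(\lambda_n^i-\lambda_n^j)=c_n ,\tag{2}
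$$

$$
\sum_{i=1}^N\lambda_n^i=a_1+\dots+a_N+t-n\eta .\tag{3}
$$

The $a_i$ are constants, and $c_n(t)$ is fixed by (3). To get (1), put $N=2$ and $\lambda_n^{1,2}=\frac12(a_1+a_2+t-n\eta)\pm x_n$, and subtract the two equations (2). The prime in (1) stands for $2\,d/dt$.

Kharchev, Mironov and Zhedanov [7] identified the ordinary RTC as a reduction of the 2DTL. They solved the forced (semi-infinite) chain by the unitary matrix model and treated the finite chain in the same way. This picture was developed into the theory of the Toeplitz lattice [8] and of rational reductions of the 2DTL [9], where the spectral parameter is still rational.

For the elliptic chains one knows the Lax pair, the $r$-matrix, the relation to the XYZ chain, and a derivation as the pole dynamics of elliptic solutions of the 2DTL [4–6]. At $\eta=0$, the periodic problem is solved in [4] and integrable boundary terms are constructed in [10]. To our knowledge, neither a matrix model nor a general solution on a half-line or a segment has been found, even for (1).

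We obtain both for the *forced* chain, in which (2) holds for $n\ge1$ and

$$
\lambda_0^1=a_1+t,\qquad \lambda_0^k=a_k\quad(k\ge2).\tag{4}
$$

For (1) this means $x_0'=1$. The equation at $n=0$, with its denominator cleared, then holds whatever the neighbours do, so the chain is cut at this site.

By a solution we mean a sequence of holomorphic germs, or of formal power series, at $t=0$. The arguments apply to both. A solution is *regular* if, at $t=0$, the $2N$ points $\lambda_n^i,\lambda_{n+1}^j$ are distinct modulo $\Gamma$ for each $n\ge0$, and $\dot\lambda_n^i\neq0$ for $n\ge1$. Any regular initial data determine a unique formal solution. We call a regular solution *nondegenerate* if, for all $n\ge1$,

$$
A_n=\sum_{i=1}^NA_n^i\ne0\ \text{ at } t=0,\qquad A_n^i=\frac{\prod_j\sigma(\lambda_n^i-\lambda_{n+1}^j)\,\sigma(\lambda_n^i-\lambda_{n-1}^j)}{\dot\lambda_n^i\,\prod_{j\ne i}\sigma^2(\lambda_n^i-\lambda_n^j)} .\tag{5}
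$$

Our main result is the following.

*Let $N\ge2$ and $\eta\notin\Gamma$. A regular solution of the forced chain consists of the zeros of the partition functions (23), for some formal measures, if and only if it is nondegenerate. The measures can be taken in the form (28), and are then unique up to rescaling. Every such solution extends to a solution of the whole forced 2DTL hierarchy.*

For the chain (1) the answer is

$$
\wp(x_n)=\frac{\big\langle\sigma^2(Z)\,\wp(Z)\big\rangle_n}{\big\langle\sigma^2(Z)\big\rangle_n},\qquad Z=x_0+\frac{n\eta}2-\sum_{j=1}^nu_j,\qquad
\langle\,\cdot\,\rangle_n=\int(\,\cdot\,)\prod_{i\ne j}\sigma(u_i-u_j)\prod_{j=1}^n\frac{e^{t\zeta(u_j)}\,d\mu(u_j)}{\sigma^n(u_j)\,\sigma^n(\eta-u_j)} .\tag{6}
$$

After recalling the Lax representation, we construct the model in section 3 and prove the converse statement in section 4. Section 5 solves the molecule. Section 6 deals with discrete evolutions, with Krichever's chain, and with the limit which returns the result of [7]. Until that section we assume $\eta\notin\Gamma$.

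## 2 Lax representation for the elliptic chain

**Notation.** For $\omega\in\Gamma$, write $\zeta(\lambda+\omega)=\zeta(\lambda)+\kappa_\omega$. We say that $h(\lambda)$ *has multiplier $u$* if $h(\lambda+\omega)=e^{\kappa_\omega u}h(\lambda)$ for all $\omega\in\Gamma$. The function

$$
\Phi(\lambda,u)=\frac{\sigma(\lambda+u)}{\sigma(\lambda)\sigma(u)}\tag{7}
$$

has multiplier $u$ and residue $1$ at $\lambda=0$. If $u\notin\Gamma$, an entire function with multiplier $u$ vanishes. Hence a function with this multiplier and with simple poles at points $\lambda^i$ is a linear combination of the $\Phi(\lambda-\lambda^i,u)$. We shall need the Frobenius determinant [11]

$$
\det\Phi(p_i-q_j,u)=\frac{\sigma\big(u+\sum_i(p_i-q_i)\big)}{\sigma(u)}\;\frac{\prod_{i<j}\sigma(p_i-p_j)\sigma(q_j-q_i)}{\prod_{i,j}\sigma(p_i-q_j)} .\tag{8}
$$

Time derivatives of functions of $\lambda$ are always taken at fixed $\lambda$. The Wronskian in $t$ is denoted by $W$.

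**Tau functions.** With a regular solution we associate

$$
\tau_n(\lambda,t)=\rho_n(t)\prod_{i=1}^N\sigma(\lambda-\lambda_n^i),\qquad\rho_0=1,\quad \rho_n(0)\ne0 .\tag{9}
$$

At $\lambda=\lambda_n^i$ one has

$$
\frac{\ddot\tau_n}{\dot\tau_n}=\frac{\ddot\lambda_n^i}{\dot\lambda_n^i}+2\frac{\dot\rho_n}{\rho_n}-2\sum_{j\neq i}\dot\lambda_n^j\zeta(\lambda_n^i-\lambda_n^j).
$$

Therefore (2), with $c_n=\partial_t\log(\rho_{n+1}\rho_{n-1}/\rho_n^2)$, is equivalent to

$$
\tau_{n+1}\tau_{n-1}\,\ddot\tau_n=\dot\tau_n\,\partial_t(\tau_{n+1}\tau_{n-1})\quad\text{at the zeros of }\tau_n,\qquad n\ge1 .\tag{10}
$$

We choose the $\rho_n$ so that (10) holds, together with

$$
\dot\tau_1=0\quad\text{at }\lambda=a_1+t .\tag{11}
$$

These conditions determine $\rho_1,\rho_2,\dots$ successively, each up to a constant factor.

**Linear problem.** Put

$$
\chi_n=\frac{\tau_{n+1}}{\tau_n},\qquad D_n\psi=\chi_n\,\partial_t\Big(\frac{\psi}{\chi_n}\Big),\qquad \mathcal D_n=D_{n-1}\cdots D_0 .\tag{12}
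$$

By (3), $\chi_n$ has multiplier $\eta$. So $\partial_t\log\chi_n$ is elliptic, and $D_n$ preserves multipliers. For $u\notin\Gamma$, let $V_n(u)$ be the space of functions

$$
\psi=\sum_i\gamma_i(t)\,\Phi(\lambda-\lambda_n^i,u)\quad\text{such that}\quad\partial_t(\psi/\chi_n)=0\ \text{ at all }\lambda_n^i .\tag{13}
$$

The function $\Phi(\lambda-\lambda_n^j,u)/\chi_n$ is holomorphic at $\lambda_n^i$, and is nonzero there only for $i=j$. Hence (13) is a linear system $\dot\gamma=M_n(t,u)\gamma$, holomorphic in $u$. We identify $V_n(u)$ with $\mathbb C^N$ through $\gamma(0)$. Note that $\chi_n\in V_n(\eta)$.

The Lax representation of [4,5] can now be stated as follows: *$D_n$ maps $V_n(u)$ to $V_{n+1}(u)$, and its matrix is*

$$
L_n(u)_{ij}=\dot\lambda_{n+1}^i\,\Phi(\lambda_{n+1}^i-\lambda_n^j,u),\tag{14}
$$

*taken at $t=0$.*

Indeed, (13) says that $D_n\psi$ has no poles at the $\lambda_n^i$. At $\lambda^i_{n+1}$ it has a simple pole with residue $\dot\lambda_{n+1}^i\psi(\lambda_{n+1}^i)$, which gives (14). The entire functions $\Psi=\tau_n\psi$ and $\hat\Psi=\tau_{n+1}D_n\psi$ are related by

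$$
\tau_n\hat\Psi=\dot\Psi\,\tau_{n+1}-\Psi\,\dot\tau_{n+1}.\tag{15}
$$

At the zeros of $\tau_{n+1}$ this yields

$$
\tau_n\hat\Psi=-\Psi\dot\tau_{n+1},\qquad\partial_t(\tau_n\hat\Psi)=-\Psi\ddot\tau_{n+1}.\tag{16}
$$

By (10) at site $n+1$, the time derivative of $\tau_n\hat\Psi/(\tau_n\tau_{n+2})=D_n\psi/\chi_{n+1}$ vanishes there, as required.

**The point $u=\eta$.** By (8) and (3), $\det L_n(u)$ is a nonzero multiple of $\sigma(u-\eta)/\sigma(u)$, so it has a simple zero at $u=\eta$. The kernel of $L_n(\eta)$ is thus one-dimensional, and it is spanned by $\chi_n$. We denote the image of $L_n(\eta)$ by $I_{n+1}$.

For $\psi\in V_n(\eta)$, the ratio $\psi/\chi_n$ is elliptic, so its residues add up to zero. Hence $I_{n+1}$ is the hyperplane

$$
\sum_i\frac{\gamma_i}{\dot\lambda_{n+1}^i}\;\frac{\tau_n}{\partial_\lambda\tau_{n+1}}\bigg|_{\lambda=\lambda_{n+1}^i}=0 .\tag{17}
$$

For $\chi_{n+1}$ we have $\gamma_i=\tau_{n+2}/\partial_\lambda\tau_{n+1}$, and the sum in (17) equals $\rho_{n+2}\rho_n\rho_{n+1}^{-2}A_{n+1}$. This gives the meaning of (5): *$A_n\ne0$ if and only if $V_n(\eta)=I_n\oplus\mathbb C\chi_n$.*

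**Wronskians.** Suppose that $\mathcal D_jF_j=k_j\chi_j$ for $j<n$, with $k_j$ independent of $t$. Then $\mathcal D_iF_j=0$ for $i>j$. Since $\mathcal D_i$ is monic of order $i$,

$$
W(F_0,\dots,F_{n-1})=\det(\mathcal D_iF_j)=k_0\cdots k_{n-1}\,\frac{\tau_n}{\tau_0}.\tag{18}
$$

Conversely, suppose that $W(F_0,\dots,F_{n-1})$ is a nonzero constant multiple of $\tau_n/\tau_0$ for every $n$. Induction on $n$ then gives $\mathcal D_nh=W(F_0,\dots,F_{n-1},h)/W(F_0,\dots,F_{n-1})$.

## 3 Elliptic chain, matrix model and 2DTL

**Baker–Akhiezer functions.** Let $\Omega_1=\zeta$. For $m\ge2$, let $\Omega_m(u)=u^{-m}+O(u)$ be the elliptic function whose only pole is $u=0$. Take two sets of times $t_m,\bar t_m$, and write

$$
t=t_1,\qquad y=\bar t_1,\qquad X=\lambda-a_1-t,\qquad Y=\lambda-a_N-y.
$$

Define

$$
\begin{aligned}
\varphi(u)&=\Phi(X,u)\,E(u), & E(u)&=\exp\textstyle\sum_m t_m\Omega_m(u),\\
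\bar\varphi(u)&=\Phi(Y,\eta-u)\,\bar E(u), & \bar E(u)&=\exp\textstyle\sum_m\bar t_m\Omega_m(\eta-u).
\end{aligned}\tag{19}
$$

As a function of $u$, $\varphi$ has the time-independent multiplier $\lambda-a_1$. Hence $\partial_t^i\varphi/E$ has multiplier $X$. Its only pole is $u=0$, with leading term $u^{-i-1}$.

Let $H_n$ be the span of the $\partial_t^i\varphi$ with $i<n$. For $X\notin\Gamma$, it consists of all products $Ep$, where $p$ has multiplier $X$ and no poles except one of order at most $n$ at $u=0$. We also have the Frobenius–Stickelberger formula [11]

$$
W\big(\varphi(u_1),\dots,\varphi(u_n)\big)=\frac{\sigma(X+\sum_ju_j)}{\sigma(X)}\prod_{i<j}\sigma(u_i-u_j)\prod_j\frac{E(u_j)}{\sigma^n(u_j)} .\tag{20}
$$

To check it, divide by the factors $E$ and regard both sides as functions of $u_n$. They have multiplier $X$, zeros at $u_1,\dots,u_{n-1}$, and a pole of order $n$ at zero. Their leading coefficients agree by induction.

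All of this holds for $\bar\varphi$ as well, with $t,X,u,H_n$ replaced by $y,Y,\eta-u,\bar H_n$. Finally, direct differentiation gives

$$
\partial_t\big(\sigma(X)\varphi(u)\big)=0\quad\text{at }X=0 .\tag{21}
$$

**Elliptic matrix model.** Let $a_1,\dots,a_N$ be distinct modulo $\Gamma$. Take complex measures $\mu$ and $\mu_k,\nu_k$ ($2\le k\le N-1$) with compact supports avoiding $\Gamma$ and $\eta+\Gamma$. Assume that the supports of $\mu_k$ and $\nu_k$ are disjoint modulo $\Gamma$. Introduce the scalar product

$$
\langle p,q\rangle=\int p(u)q(u)\,d\mu(u)+\sum_{k=2}^{N-1}\iint p(u)\,\Phi(\lambda-a_k,w-u)\,q(w)\,d\mu_k(u)\,d\nu_k(w)\tag{22}
$$

and the partition functions

$$
\tau_n=\tau_0\det\big(\partial_t^i\partial_y^jf\big)_{i,j=0}^{n-1},\qquad f=\langle\varphi,\bar\varphi\rangle,\qquad\tau_0=\sigma(X)\sigma(Y)\prod_{k=2}^{N-1}\sigma(\lambda-a_k).\tag{23}
$$

For $N=2$, the Andréief identity and (20) turn this into the eigenvalue integral

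$$
\tau_n=\frac1{n!}\int\sigma\Big(X+\sum_ju_j\Big)\,\sigma\Big(Y+n\eta-\sum_ju_j\Big)\prod_{i\ne j}\sigma(u_i-u_j)\prod_{j=1}^n\frac{E(u_j)\bar E(u_j)\,d\mu(u_j)}{\sigma^n(u_j)\,\sigma^n(\eta-u_j)} .\tag{24}
$$

The idea of pairing two sequences of Baker–Akhiezer sections by a measure on a Riemann surface is due to Bertola [12], who related the resulting determinants to the KP and 2-Toda hierarchies. Formula (24) is a genus-one construction of that kind with two marked points. The double integrals in (22) are an elliptic version of the Cauchy two-matrix pairing [13]. What we add is the dynamics of the zeros in $\lambda$ and its inversion.

We also admit *formal measures*. These are sums of functionals $h\mapsto\operatorname{res}_{u=p}\xi h$, where $p$ is $0$ or $\eta$ and $\xi$ is a formal Taylor series at $p$. We take $p=0$ for $\mu_k$ and $p=\eta$ for $\nu_k$.

With such measures, $\tau_n$ is a formal series in the times. Each of its coefficients involves only finitely many coefficients of the series $\xi$. After truncation of these series, the residues become integrals over small circles. Every identity proved for genuine measures therefore holds for formal ones.

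**Dependence on $\lambda$.** *The function (23) is entire in $\lambda$, and $\tau_n/\tau_0$ has multiplier $n\eta$.*

Indeed, as functions of $\lambda$, the factors $\varphi(u)$, $\Phi(\lambda-a_k,w-u)$ and $\bar\varphi(w)$ have multipliers $u$, $w-u$ and $\eta-w$. So $f$ and its time derivatives have multiplier $\eta$.

Modulo $\Gamma$, the determinant can have poles only on $X=0$, on $Y=0$, and on $\lambda=a_k$ with $2\le k\le N-1$. It suffices to show that these poles are simple at generic points of each hyperplane.

- By multilinearity in the columns, the determinant is an integral of (20) against factors regular at $X=0$. So the pole at $X=0$ is simple.
- The same argument for the rows applies at $Y=0$.
- At $\lambda=a_k$ the matrix has a simple pole with residue $\int\partial_t^i\varphi\,d\mu_k\int\partial_y^j\bar\varphi\,d\nu_k$. This has rank at most one, so the pole of the determinant is simple.

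All these poles are cancelled by $\tau_0$. Consequently, wherever $\tau_n$ does not vanish identically in $\lambda$, it has the form (9), with $\sum_i\lambda_n^i=\sum_i a_i+t+y-n\eta$.

**The model as a solution of 2DTL.** As usual for the forced lattice [7,14], the Jacobi identity for the determinants in (23) gives the first Toda equation. Since $\partial_t\partial_y\log\tau_0=0$, it reads

$$
\tau_n\,\partial_t\partial_y\tau_n-\partial_t\tau_n\,\partial_y\tau_n=\tau_{n+1}\tau_{n-1},\qquad n\ge0,\qquad\tau_{-1}=0 .\tag{25}
$$

To obtain the higher flows, fix $\lambda$ such that all $\tau_n\ne0$. Let $\psi_n\in\partial_t^n\varphi+H_n$ be orthogonal to $\bar H_n$, and define $\bar\psi_n$ symmetrically. Then $\langle\psi_n,\bar\psi_l\rangle=\delta_{nl}\,\tau_{n+1}/\tau_n$.

The scalar product does not depend on the times. Differentiating the orthogonality relations, we find that $\partial_{t_m}\psi_n$ lies in $H_{n+m+1}$ and is orthogonal to $\bar H_n$. Likewise, $\partial_{\bar t_m}\psi_n$ lies in $H_n$ and is orthogonal to $\bar H_{n-m}$. Therefore

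$$
\frac{\partial\psi_n}{\partial t_m}=\psi_{n+m}+\sum_{j=0}^{m-1}b_{m,j}(n)\,\psi_{n+j},\qquad\frac{\partial\psi_n}{\partial\bar t_m}=\sum_{j=1}^{\min(m,n)}\bar b_{m,j}(n)\,\psi_{n-j}.\tag{26}
$$

Near $u=0$ we have $\psi_n=u^{-n-1}(1+O(u))\exp\sum t_mu^{-m}$. So the first operator in (26) is the upper triangular part of multiplication by $u^{-m}$. The functions $\bar\psi_n$ obey the mirror equations, with $(\eta-u)^{-m}$ in place of $u^{-m}$.

These are the linear problems of the forced 2DTL hierarchy [15,7]. Since the $\psi_n$ are linearly independent, the operators in (26) satisfy all its zero-curvature equations.

**Motion of zeros.** *For any fixed values of the other times, the zeros of (23) solve the forced chain in $t$ wherever they are regular, with $a_N+y$ in place of $a_N$. This solution is nondegenerate.*

Indeed, put $R=\tau_{n+1}\tau_{n-1}$. At a zero of $\tau_n$, equation (25) and its $t$-derivative read

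$$
R=-\dot\tau_n\,\partial_y\tau_n,\qquad \dot R=-\ddot\tau_n\,\partial_y\tau_n.
$$

They imply (10). Condition (11) follows from (21). The first of the two relations can be written as $\partial_y\lambda_n^i=-\rho_{n+1}\rho_{n-1}\rho_n^{-2}A_n^i$. Since $\sum_i\partial_y\lambda_n^i=1$, we get

$$
A_n\neq0,\qquad\frac{\rho_{n+1}\rho_{n-1}}{\rho_n^2}=-\frac1{A_n},\qquad\partial_y\lambda_n^i=\frac{A_n^i}{A_n}.\tag{27}
$$

This proves the "only if" part of the main result.

To obtain (6), keep only the time $t$ and put $\ell=\lambda-\frac12(a_1+a_2+t-n\eta)$. The first two factors in (24) become

$$
\sigma(\ell-Z)\sigma(\ell+Z)=\sigma^2(\ell)\,\sigma^2(Z)\,\big(\wp(Z)-\wp(\ell)\big),
$$

and $\tau_n$ vanishes at $\ell=\pm x_n$.

## 4 Forced elliptic hierarchy

Let a nondegenerate solution be given, with tau functions (9)–(11). We shall find Taylor series $\xi_2,\dots,\xi_N$ at $u=0$ and $\theta_1,\dots,\theta_{N-1}$ at $u=\eta$ such that the solution is reproduced by the measures

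$$
\int h\,d\mu=\operatorname*{res}_{u=\eta}\theta_1h-\operatorname*{res}_{u=0}\xi_Nh,\qquad\int h\,d\mu_k=\operatorname*{res}_{u=0}\xi_kh,\qquad\int h\,d\nu_k=\operatorname*{res}_{u=\eta}\theta_kh .\tag{28}
$$

In this section and the next, the times other than $t$ and $y$ are zero.

**The recessive solution.** Put $\varepsilon=u-\eta$ and $T_n=L_{n-1}\cdots L_0$, with $T_0=1$. For $n\geq1$ we have $V_n(\eta)=I_n\oplus\ker L_n(\eta)$, and hence $L_n(\eta)I_n=I_{n+1}$. So, for every $n\ge1$, the matrix $T_n(\eta)$ has image $I_n$ and kernel $\mathbb C\chi_0$.

*There is a series $v\in\mathbb C^N[[\varepsilon]]$ such that, for all $n\ge0$,*

$$
T_nv=\varepsilon^n\big(k_n\chi_n+O(\varepsilon)\big),\qquad k_n\ne0 .\tag{29}
$$

Indeed, start with $v=\chi_0$ and suppose that (29) holds up to some $n$. Since $L_n(\eta)\chi_n=0$, we have $T_{n+1}v=\varepsilon^{n+1}(r+O(\varepsilon))$ for some vector $r$.

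This $r$ does not lie in $I_{n+1}$. For if $r=L_n(\eta)z$, then $L_n$ maps $\varepsilon^{-n}T_nv-\varepsilon z$ to $O(\varepsilon^2)$. The vector $\varepsilon^{-n}T_nv-\varepsilon z$ is nonzero at $\varepsilon=0$, so $\det L_n$ would have a double zero.

By nondegeneracy we can therefore write $r=k_{n+1}\chi_{n+1}-T_{n+1}(\eta)\delta$, with $k_{n+1}\ne0$ and $\delta\in\mathbb C^N$. Replacing $v$ by $v+\varepsilon^{n+1}\delta$ gives (29) for $n+1$ and preserves the earlier relations. This completes the induction.

Let $F(u)=\sum_jF_j(\lambda,t)\,\varepsilon^j$ be the element of $V_0(u)$ with initial vector $v$. The operators $\mathcal D_n$ do not depend on $u$, so (29) gives $\mathcal D_nF_n=k_n\chi_n$. By (18), *$\tau_n$ is a nonzero constant multiple of $\tau_0W(F_0,\dots,F_{n-1})$.* This remains true if $F$ is multiplied by an invertible scalar series in $\varepsilon$.

**The linear problem at the boundary.** The boundary condition (4) allows us to find $V_0$ explicitly. For $k\ge2$, let $g_k(t)$ be the residue of $\chi_0$ at $a_k$. Regularity gives $g_k(0)\ne0$. In view of (11), conditions (13) at $n=0$ say that:

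i) $\partial_t(\sigma(X)\psi)=0$ at $X=0$;

ii) for each $k\ge2$, the residue of $\psi$ at $a_k$ is a constant multiple of $g_k$.

By (21), $\varphi(u)\in V_0(u)$.

To construct the other solutions, note that the coefficient of $t^j$ in $\varphi(u)|_{\lambda=a_k}$ has leading term $u^{-j-1}/j!$ at $u=0$. The equation

$$
\operatorname*{res}_{u=0}\ \xi_k(u)\,\varphi(u)\big|_{\lambda=a_k}=g_k(t)\tag{30}
$$

is thus a triangular system, which determines the series $\xi_k$ uniquely. Put

$$
G_k(w)=\operatorname*{res}_{u=0}\ \xi_k(u)\,\varphi(u)\,\Phi(\lambda-a_k,w-u),\qquad k=2,\dots,N .\tag{31}
$$

For each small $u\ne0$, the product $\varphi(u)\Phi(\lambda-a_k,w-u)$ has multiplier $w$ in $\lambda$. It has simple poles at $a_1+t$ and $a_k$, and it satisfies i). The same is then true of $G_k(w)$, whose residue at $a_k$ is $g_k$. Hence $G_k(w)\in V_0(w)$.

The residues at $a_2,\dots,a_N$ show that $\varphi,G_2,\dots,G_N$ are linearly independent. They form a basis of $V_0$, so

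$$
F=\theta_1\varphi+\sum_{k=2}^N\theta_kG_k,\qquad\theta_k\in\mathbb C[[\varepsilon]] .\tag{32}
$$

Since $F(\eta)=\chi_0$, we have $\theta_N(\eta)=1$. Dividing $F$ by $\theta_N$, we may assume that $\theta_N=1$.

**Determinant representation.** Define the measures by (28), with the series just found. We claim that

$$
\langle\varphi,\bar\varphi\rangle=\operatorname*{res}_{w=\eta}F(w)\,\bar\varphi(w).\tag{33}
$$

The first term of (32) gives the $\theta_1$ part of $\mu$. The terms with $2\le k\le N-1$ give the double integrals in (22).

For the last term, let $q(w)$ be any Taylor coefficient of $\bar\varphi(w)$ in $y$. It has multiplier $a_N-\lambda$ in $w$. Hence $\Phi(\lambda-a_N,w-u)\,q(w)$ is elliptic in $w$, with poles only at $u$ and $\eta$, and its residue at $\eta$ is $-q(u)$. So $G_N$ contributes $-\operatorname{res}_{u=0}\xi_N\varphi\bar\varphi$, which is the remaining part of $\mu$. This proves (33).

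At $y=0$, the function $\partial_y^j\bar\varphi=(-\varepsilon)^{-j-1}(1+O(\varepsilon))$ does not depend on $t$. By (33), $\partial_y^jf$ equals $(-1)^{j+1}F_j$ plus a combination of $F_0,\dots,F_{j-1}$ with $t$-independent coefficients. The determinant in (23) is therefore $\pm W(F_0,\dots,F_{n-1})$.

Thus, at $y=0$, the partition functions are nonzero constant multiples of the given $\tau_n$. This proves the "if" part of the main result. Switching on the remaining times in (23) extends the solution to the whole hierarchy.

**Uniqueness.** Two kinds of rescaling leave the zeros unchanged. One can multiply the whole scalar product by a constant, and one can replace $(\xi_k,\theta_k)$ by $(c\xi_k,\theta_k/c)$ for $2\le k\le N-1$. *There is no other freedom in (28).*

Indeed, let a second set of series give the same zeros. Its partition functions satisfy (10) and (11), so they are constant multiples of the $\tau_n$. Build $\tilde F$ from these series by (31) and (32), with $\theta_N=1$. Formula (33) holds for it, and at $y=0$ it shows that $\tilde F(\eta)$ is a nonzero multiple of $\chi_0$. Comparing residues at the $a_k$, we see that the new $\xi_k$ are nonzero multiples of the old ones. After rescaling they coincide, and $\tilde F\in V_0$.

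By the converse of (18), $\mathcal D_n\tilde F=O(\varepsilon^n)$ for all $n$. If $\tilde F\ne F$, the lowest nonzero coefficient of $\tilde F-F$ lies in $\ker T_n(\eta)=\mathbb C\chi_0$ for large $n$. But this coefficient has no pole at $a_N$, whereas $\chi_0$ has one. Hence $\tilde F=F$, and the main result is proved.

This is an analogue of Favard's theorem. The $2(N-1)$ initial values at each site are exchanged for $2(N-1)$ series of moments, which do not depend on time.

**Invariant description of the reduction.** In [7], the RTC reduction is singled out by the Toeplitz form of the moment matrix. The elliptic reduction is singled out by the dependence on $\lambda$ alone.

*Let $\tau_n(\lambda,t,y)$ solve (25), with $\tau_0$ as in (23). Suppose that $\tau_n$ is entire in $\lambda$, that $\tau_n/\tau_0$ has multiplier $n\eta$, and that the zeros are regular at $t=y=0$. Then $\tau_n$ is given by (23) and (28), up to a factor $\alpha(t)^n\beta(y)^n$.*

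Indeed, (10) and (27) were derived from these assumptions only. So, at $y=0$, the zeros form a nondegenerate solution of the chain, and they coincide with the zeros of some model. The last equation in (27) determines their Taylor series in $y$, so they coincide for all $y$. By the second equation in (27), the two sequences of tau functions differ by a factor $r(t,y)^n$. Equation (25) then gives $\partial_t\partial_y\log r=0$.

**Degenerate solutions.** If some $A_n$ vanishes, there is no matrix model, but the Wronskian formula survives. Regard $\chi_n$ as a constant vector and $T_n^{-1}(u)\chi_n$ as an element of $V_0(u)$, meromorphic in $u$. Put

$$
F_n=\operatorname*{res}_{\varepsilon=0}\ \varepsilon^{-1}\,T_n^{-1}(u)\chi_n .
$$

Then $\mathcal D_nF_n=\chi_n$. By (18), for *every* regular solution, $\tau_n/\tau_0$ is a Wronskian of finite linear combinations of $\varphi,G_2,\dots,G_N$ and their $u$-derivatives at $u=\eta$.

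## 5 Elliptic Toda molecule

**Integrals of motion.** Now cut the chain at site $M$ as well:

$$
\lambda_M^1=b_1+t,\qquad\lambda_M^k=b_k\quad(k\ge2).\tag{34}
$$

Equations (2) hold for $1\le n\le M-1$, and regularity requires nonzero velocities only at these sites.

*The entry $P(u)=(L_{M-1}\cdots L_0)_{11}$, computed from (14) at time $t$, does not depend on $t$. It has the form*

$$
P(u)=\prod_{k=1}^M\frac{\sigma(u_k-u)}{\sigma(u_k)\,\sigma(u)},\qquad\sum_ku_k=a_1-b_1 .\tag{35}
$$

Indeed, $\varphi(u)\in V_0(u)$, so $\mathcal D_{M-1}\varphi(u)\in V_{M-1}(u)$. By (34), only the first row of $L_{M-1}$ is nonzero. Therefore

$$
\mathcal D_M\varphi(u)=P\;\Phi(\lambda-b_1-t,u)\,e^{t\zeta(u)} .\tag{36}
$$

By (16), the logarithmic time derivative of $\tau_{M-1}\tau_M\mathcal D_M\varphi$ at $\lambda=b_1+t$ is $\ddot\tau_M/\dot\tau_M$, which does not depend on $u$. Together with (21), written for $b_1$ instead of $a_1$, this shows that $\dot P/P$ does not depend on $u$. On the other hand, (36) gives $P=u^{-M}(1+O(u))$ near $u=0$. Hence $\dot P=0$.

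Formula (36) also shows that $P$ has multiplier $b_1-a_1$. Its only pole is $u=0$, and (35) follows.

**Solution of the Cauchy problem.** Let $e_1,\dots,e_M$ be the functions $\varphi(u_k)$. For a root of multiplicity $m$, take $\varphi$ and its first $m-1$ derivatives in $u$ at that root. By (36), $\mathcal D_Me_k=0$. By (20) and its confluent forms, the $e_k$ are linearly independent.

The matrix $S_{jk}=\mathcal D_je_k|_{t=0}$, with $0\le j<M$, is therefore invertible for generic $\lambda$. It is known from the initial data, because

$$
\mathcal D_j\varphi(u)\big|_{t=0}=\sum_iT_j(u)_{i1}\,\Phi\big(\lambda-\lambda_j^i(0),u\big).
$$

*For all regular initial data, the solution of the molecule is given by*

$$
\frac{\tau_n(\lambda,t)}{\tau_0(\lambda,t)}=\frac{\tau_n(\lambda,0)}{\tau_0(\lambda,0)}\;W(f_0,\dots,f_{n-1}),\qquad f_l=\sum_ke_k\,(S^{-1})_{kl}.\tag{37}
$$

Indeed, the functions $h_j=\mathcal D_jf_l$ solve the triangular system $D_jh_j=h_{j+1}$, with $h_M=0$ and $h_j|_{t=0}=\delta_{jl}$. Hence $h_j=0$ for $j>l$, and $h_l=\chi_l(t)/\chi_l(0)$. Now apply (18).

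In particular, *each $\tau_n$ is entire in $t$.* For generic $\lambda$ this follows from (37), (20) and the Cauchy–Binet formula. It extends to all $\lambda$, because $\tau_n(\cdot,t)$ lies in an $N$-dimensional space of theta functions with a basis entire in $t$. Near any $t$, its coordinates in this basis are determined by its values at $N$ generic points. For the chain (1), it follows that $\wp(x_n)$ is meromorphic in the whole $t$-plane.

**Discrete measures.** *If $A_1\cdots A_{M-1}P(\eta)\ne0$, the solution is given by the model (23), with $\mu$ and all $\mu_k$ concentrated at the roots of $P$.* At multiple roots, derivatives of point masses are allowed.

To see this, note that the induction for (29) runs up to $n=M-1$. It expresses $\tau_1,\dots,\tau_M$ as Wronskians and gives $\mathcal D_MF=O(\varepsilon^M)$.

The coefficients of $\mathcal D_M$ have poles only at moving particles. For small $t\ne0$, they are therefore regular at $\lambda=a_k$, $k\geq2$. Taking the residue of $\mathcal D_M\chi_0=0$ there, we find that $g_k$ is a linear combination of the functions $e_j|_{\lambda=a_k}$.

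We may thus replace $\operatorname{res}_{u=0}\xi_k$ in (30) and (31) by a functional concentrated at the roots. Since $P(\eta)\ne0$, the new $G_k$ are regular at $w=\eta$, and the proofs of (32) and (33) are unchanged. Now $\mathcal D_MG_k=0$, so (32) and (36) give $\theta_1=O(\varepsilon^M)$. Such a $\theta_1$ does not contribute to $\tau_1,\dots,\tau_M$ and can be dropped, which proves the statement.

For $N=2$ and simple roots, write $u_J=\sum_{k\in J}u_k$ for $J\subset\{1,\dots,M\}$. The solution is then

$$
\tau_n=\sum_{|J|=n}\sigma(\lambda-a_1-t+u_J)\,\sigma(\lambda-a_2+n\eta-u_J)\prod_{\substack{j,k\in J\\ j\ne k}}\sigma(u_j-u_k)\prod_{k\in J}\frac{m_k\,e^{t\zeta(u_k)}}{\sigma^n(u_k)\,\sigma^n(\eta-u_k)} .\tag{38}
$$

All the masses $m_k$ are nonzero, since $\tau_M\neq0$. Conversely, (38) has a single term for $n=M$, so it satisfies (34). The roots with their sum fixed, and the masses up to a common factor, make up $2(M-1)$ parameters. This is the dimension of the phase space.

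**Asymptotics.** Shift $t$ by a period $\omega$. Apart from a factor independent of $J$, the term $J$ in (38) is multiplied by $\exp\sum_{k\in J}\epsilon_k$, where $\epsilon_k=\omega\zeta(u_k)-\kappa_\omega u_k$.

Suppose that $\operatorname{Re}\epsilon_1>\dots>\operatorname{Re}\epsilon_M$. At times $t+j\omega$ with $j\to+\infty$, the term $J=\{1,\dots,n\}$ dominates. By Hurwitz's theorem, the two particles at site $n$ converge modulo $\Gamma$ to

$$
a_1+t-u_J\qquad\text{and}\qquad a_2-n\eta+u_J .
$$

For $j\to-\infty$ the same holds with $J=\{M-n+1,\dots,M\}$. The molecule thus sorts the roots of $P$, just as the open Toda chain sorts the eigenvalues of its Lax matrix [16].

## 6 Discrete evolutions and limits to Toda chains

**Darboux–Bäcklund transformations.** Fix $z\notin\Gamma$. Replace $a_1$ by $a_1-z$, and multiply $\mu$ and all $\mu_k$ by $\sigma(u-z)/(\sigma(u)\sigma(z))$. Let $\tau_{n,l}$ be the partition function after $l$ such steps. By (20) and the converse of (18),

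$$
\tau_n\,\mathcal D_n\varphi(z)=\tau_0\,W\big(f,\partial_yf,\dots,\partial_y^{n-1}f,\varphi(z)\big)=\frac{E(z)}{\sigma(z)}\,\tau_{n,1}.
$$

Relation (15) therefore becomes

$$
\tau_{n,l}\,\tau_{n+1,l+1}=\tau_{n+1,l}\,\big(\partial_t+\zeta(z)\big)\tau_{n,l+1}-\tau_{n,l+1}\,\partial_t\tau_{n+1,l}.
$$

Write it for $(n-1,l)$ and for $(n,l-1)$ at a zero of $\tau_{n,l}$, and eliminate $\partial_t\tau_{n,l}$. At every zero of $\tau_{n,l}$ we get

$$
\tau_{n-1,l}\,\tau_{n,l+1}\,\tau_{n+1,l-1}+\tau_{n+1,l}\,\tau_{n,l-1}\,\tau_{n-1,l+1}=0.\tag{39}
$$

After substitution of (9), these are equations of motion for the zeros in the discrete time $l$ (compare the fully discrete chains of [3,5]). The same model thus gives solutions of the discrete chain.

**Krichever's chain.** Let $N=2$ and $\eta=0$. The arguments of section 3 remain valid, so (6) solves the chain of [4]. In this case no extra condition is needed: *every regular forced solution is given by (6) with a formal measure.*

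Indeed, take $\int h\,d\mu=\operatorname{res}_{u=0}\xi_2h$, with $\xi_2$ from (30). Let $\hat\tau_n$ be the corresponding partition functions at $y=0$. The difference $\chi_0-f$ is elliptic and has at most one simple pole, so it depends only on $t$. Condition i) of section 4 forces it to vanish. Thus $\hat\tau_1=\tau_1$.

Suppose that $\hat\tau_{n-1}$ and $\hat\tau_n$ are nonzero constant multiples of $\tau_{n-1}$ and $\tau_n$. At $\eta=0$, the functions $\tau_n$ and $\tau_{n+1}$ span the two-dimensional space of theta functions containing $\hat\tau_{n+1}$. So

$$
\hat\tau_{n+1}=\alpha(t)\,\tau_{n+1}+\beta(t)\,\tau_n .
$$

Both $\hat\tau_{n+1}$ and $\tau_{n+1}$ satisfy (10), and hence $\partial_t(\hat\tau_{n+1}/\tau_{n+1})=0$ at $\lambda_n^i$. This reads $\dot\alpha\,r_i=\beta\dot\lambda_n^i$, where $r_i$ are the residues of the elliptic function $\chi_n$. Summing over $i$ gives $\beta=0$, and then $\dot\alpha=0$.

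If $\alpha$ were zero, (25) would give $\partial_y\lambda_n^i=0$ for both $i$, contradicting $\sum_i\partial_y\lambda_n^i=1$. This completes the induction.

**Limit to the unitary matrix model.** Let $\eta\ne0$ and send both periods to infinity, so that $\sigma(u)\to u$ and $\Omega_m(u)\to u^{-m}$. Then (24) becomes a quadratic polynomial in $\lambda$. Put $z=(\eta-u)/u$, so that

$$
\frac1u=\frac{1+z}\eta,\qquad\frac1{\eta-u}=\frac{1+z^{-1}}\eta,\qquad(z_i-z_j)(z_i^{-1}-z_j^{-1})=\frac{-\eta^2(u_i-u_j)^2}{u_iu_j(\eta-u_i)(\eta-u_j)} .
$$

The coefficient of $\lambda^2$ in (24) is

$$
\frac{\eta^{-n(n-1)}}{n!}\int\prod_{i<j}(z_i-z_j)(z_i^{-1}-z_j^{-1})\prod_{j=1}^n\exp\Big\{\sum_m\frac{t_m(1+z_j)^m+\bar t_m(1+z_j^{-1})^m}{\eta^m}\Big\}\frac{d\mu(u_j)}{u_j(\eta-u_j)} .\tag{40}
$$

Up to normalization and a triangular change of times, this is the unitary matrix model with an arbitrary measure. It is the tau function of the forced RTC hierarchy found in [7].

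For general $N$, the same limit followed by $\lambda\to\infty$ turns the kernels in (22) into $1/(w-u)$. Consider the moments $C_{ij}=\langle z^i\varphi,z^{-j}\bar\varphi\rangle$. Since

$$
\frac{z(u)/z(w)-1}{w-u}=\frac{\eta}{u(\eta-w)},
$$

the matrix $C_{i+1,j+1}-C_{ij}$ has rank at most $N-2$. The Toeplitz condition of [7] is the case $N=2$.

## Concluding remarks

The forced hierarchy, the matrix model, the molecule and the Darboux–Bäcklund transformations of the RTC all have elliptic counterparts in every rank. The points $z=\infty$ and $z=0$ of the unitary model become two points of the torus, and the relativistic parameter $\eta$ is their difference. The particles are the values of the twist $\lambda$ at which the partition function vanishes.

Some questions are not settled here. For the semi-infinite chain, the inverse problem is solved in terms of moments, and we have not determined when they come from positive or compactly supported measures. At $\eta=0$, the converse statement is proved only for $N=2$. The doubly infinite chain is outside the scope of the method, which relies on solving the linear problem explicitly at the boundary.

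## References

1. S.N.M. Ruijsenaars, *Comm. Math. Phys.* **133** (1990) 217–247.
2. V.E. Adler and A.B. Shabat, *Theor. Math. Phys.* **111** (1997) 647–657; **112** (1997) 935–948.
3. V.E. Adler and Yu.B. Suris, *Int. Math. Res. Not.* (2004), no. 47, 2523–2553.
4. I. Krichever, *Int. Math. Res. Not.* (2000), no. 8, 383–412; hep-th/9909224.
5. A. Zabrodin and A. Zotov, *JHEP* **07** (2022) 023; arXiv:2107.01697.
6. D. Murinov and A. Zotov, *J. Geom. Phys.* **226** (2026) 105848; arXiv:2602.08143.
7. S. Kharchev, A. Mironov and A. Zhedanov, hep-th/9612094; hep-th/9606144.
8. M. Adler and P. van Moerbeke, *Comm. Pure Appl. Math.* **54** (2001) 153–205.
9. A. Brini, G. Carlet and P. Rossi, *Physica D* **241** (2012) 2156–2167; A. Brini, G. Carlet, S. Romano and P. Rossi, *J. Eur. Math. Soc.* **19** (2017) 835–880.
10. A. Zotov, arXiv:2602.13903.
11. G. Frobenius, *J. Reine Angew. Math.* **93** (1882) 53–68; G. Frobenius and L. Stickelberger, *J. Reine Angew. Math.* **83** (1877) 175–179.
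12. M. Bertola, arXiv:2101.09557; arXiv:2107.12998.
13. M. Bertola, M. Gekhtman and J. Szmigielski, *Comm. Math. Phys.* **287** (2009) 983–1014.
14. A. Leznov and M. Saveliev, *Physica D* **3** (1981) 62.
15. K. Ueno and K. Takasaki, *Adv. Stud. Pure Math.* **4** (1984) 1–95.
16. J. Moser, *Lecture Notes in Physics* **38** (1975) 467–497.
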